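\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Metric Learning via Contrastive Embeddings: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every pair among $n$ objects is labeled \emph{similar} or \emph{dissimilar}, and we wish to place the objects in $\mathbb{R}^d$ with similar pairs close together and dissimilar pairs far apart.
Ihara, Mohammadi and Sidiropoulos gave a randomized approximation scheme for the case where a perfect placement exists, based on Lipschitz partitions, an algorithm for sampling them, and weak regularity.
We prove their theorem in about a page, by a single branching procedure whose analysis only counts how often a list can shrink.
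The algorithm is deterministic, and for fixed dimension and distortion its dependence on the error $\eps$ is $2^{O(1/\eps)}$.
A second, independent argument recovers their other three approximation theorems, for imperfect information and for trees, and replaces their quasi-polynomial running times by polynomial ones.
\end{abstract}

\section{Introduction}

Many methods of data analysis need a distance function on the data, and supervised \emph{metric learning} tries to infer one from examples.
Ihara, Mohammadi and Sidiropoulos \cite{IMS} studied the worst-case complexity of a basic version of this task, in which each pair of objects is known to be either similar or dissimilar.
They showed that realizing all the labels is NP-hard already in the plane, but that when this is possible, almost all of them can be approximately realized in polynomial time in any fixed dimension.
The purpose of this paper is to give a short and elementary proof of the latter result.

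\subsection{Problem formulation}

We use the terminology of \cite{IMS}, and the theorem numbers of its arXiv version.
An instance $\gamma=(X,{\cal S},{\cal D},u,\ell)$ consists of a set $X$ of $n\geq 2$ objects, a partition of $\binom{X}{2}$ into \emph{similar} pairs ${\cal S}$ and \emph{dissimilar} pairs ${\cal D}$, and thresholds $u,\ell>0$.
The pairs are called \emph{constraints}.
A map $f$ from $X$ to a metric space $(Y,\rho)$, regarded as a \emph{$c$-embedding} for some $c\geq 1$, \emph{satisfies} the constraint $\{x,y\}$ if
\[
\rho(f(x),f(y))\leq cu \quad\text{when } \{x,y\}\in{\cal S},
\qquad
\rho(f(x),f(y))\geq \ell/c \quad\text{when } \{x,y\}\in{\cal D},
\]
and \emph{violates} it otherwise.
Its \emph{accuracy} is the fraction of constraints that it satisfies.
We have \emph{perfect information} if some $1$-embedding has accuracy $1$, and \emph{imperfect information} if this is not promised.

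As in \cite{IMS}, $u$ and $\ell$ are fixed constants; we assume no relation between them.
The error parameters $\eps,\eps'$ lie in $(0,1/2]$, since any larger value can be replaced by $1/2$.

\subsection{Our contribution}

\textbf{Learning Euclidean metric spaces with perfect information.}
The first main result of \cite{IMS}, Theorem 1.3 there, is the statement below with a randomized algorithm and running time $n^{O(1)}2^{(d/(\eps\eps'))^{O(d^2)}}$.
We prove it in a stronger form.

\begin{theorem}[Perfect information]\label{thm:main}
Let $d\geq 1$, and suppose that $\gamma$ has a $1$-embedding into $\mathbb{R}^d$ with accuracy $1$.
Given $\gamma$, $d$, $\eps$ and $\eps'$, a deterministic algorithm finds a $(1+\eps')$-embedding into $\mathbb{R}^d$ with accuracy at least $1-\eps$, in time $n^{O(1)}2^{\eps^{-1}(d/\eps')^{O(d)}}$.
\end{theorem}

The whole proof is in Sections \ref{sec:prelim} and \ref{sec:perfect}, and it invokes no outside result.

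\medskip\noindent
\textbf{Imperfect information and tree metric spaces.}
Theorems 1.4--1.6 of \cite{IMS} treat imperfect information, and embeddings into a weighted tree chosen by the algorithm.
When accuracy $1-\zeta$ is attainable, they achieve accuracy $1-O(\zeta^{1/2}\log^{3/4}n\,(\log\log n)^{1/2})-\eps$ in quasi-polynomial time.
All three theorems follow from the next statement, which is not needed for Theorem \ref{thm:main}.

\begin{theorem}[Imperfect information]\label{thm:general}
Suppose that $\gamma$ has a $1$-embedding with accuracy $r^*$ into $\mathbb{R}^d$ (respectively, into some tree).
Then a randomized algorithm finds, with high probability, a $(1+\eps')$-embedding into $\mathbb{R}^d$ (respectively, into a tree) with accuracy at least $r^*-\eps$.
It runs in time $n^{O(1)}2^{O(\eps^{-3}d^2\log^2(d/(\eps\eps')))}$ for $\mathbb{R}^d$, and $n^{O(1)}2^{(1/(\eps\eps'))^{O(1)}}$ for trees.
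\end{theorem}

\subsection{Overview of our techniques}

The proof in \cite{IMS} first cuts the instance into pieces of bounded diameter.
For this it takes a Lipschitz partition of $\mathbb{R}^d$ \cite{CCGGP}, transfers it to the similarity graph by a volume argument, and samples from it with the algorithm of Krauthgamer and Roughgarden \cite{KR}.
Each piece is then embedded into a finite grid by means of the weak regularity partitions of Frieze and Kannan \cite{FK}.
Our proof of Theorem \ref{thm:main} keeps the rounding to a grid and the final assembly of the pieces, and replaces everything else by one search.

\begin{description}
\item{\textbf{Step 1: Rounding.}}
We restrict the positions to a fine, infinite lattice.

\item{\textbf{Step 2: Extracting a cluster.}}
Each object keeps a list of the positions still available to it.
Fixing the position of one object shrinks the lists of others, and in particular leaves the objects similar to it with short lists.
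If some object with a short list would shrink many lists wherever it were placed, we try all its positions; this can happen only a bounded number of times in a row.
Otherwise, each object with a short list has a position that affects few other lists.
These objects form a cluster, and these positions embed it.

\item{\textbf{Step 3: Combining the clusters.}}
We remove the cluster, repeat, and move the clusters apart.
\end{description}

The point is that a constraint violated inside the cluster and a similar pair leaving the cluster are both detected as a shrinking list.
One count therefore controls both the partition and the embedding, and we never have to bound the diameter of a cluster.

For Theorem \ref{thm:general}, we show that a near-optimal embedding of the whole instance fits in one explicit host of bounded size, and we optimize over that host by sampling.

\subsection{Related work}

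\textbf{Branching on lists.}
The idea behind Step 2 comes from the analysis of $k$-colorability testing by Alon and Krivelevich \cite{AK}, who branch on a vertex all of whose feasible colors restrict many neighbors.
Alon and Shapira \cite{AS} extended that analysis to constraint satisfaction problems; see \cite{BS} for a treatment by the container method.
Manurangsi and Moshkovitz \cite{MM} approximate dense 2-CSPs through a related trade-off between assigning greedily and reducing the choices.
All these works assume a finite alphabet.
What we add is to start from infinite lists and count only the changes that leave a list short, so that the search also produces the partition.

\medskip\noindent
\textbf{Embeddings and dense constraint satisfaction.}
Approximation schemes for dense problems go back to Arora, Karger and Karpinski \cite{AKK} and to Goldreich, Goldwasser and Ron \cite{GGR}.
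Lemma \ref{lem:sampling} is the argument of \cite{GGR}, included for completeness.
Reductions to a finite alphabet have also been used for multidimensional scaling \cite{DHKLU,ABH} and for fitting exact Euclidean distances \cite{BDMN}, which have different objectives from ours.
Lemma \ref{lem:host} uses the standard shifted partitions of grids \cite{HM} and of levels \cite{KPR}, and its depth rounding and random coloring are adapted from the canonical trees of \cite[Lemma 6.1]{IMS}.
We are not aware of an earlier proof of Theorem 1.3 of \cite{IMS} other than the original one.

\subsection{Organization}
Section \ref{sec:prelim} sets up the lattice, and Section \ref{sec:perfect} proves Theorem \ref{thm:main}.
Section \ref{sec:imperfect} proves Theorem \ref{thm:general}.

\section{Preliminaries}\label{sec:prelim}

From now on, maps are regarded as $(1+\eps')$-embeddings unless stated otherwise.
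Let
\[
\sigma=\tfrac{\eps'}{2}\min\{u,\ell\}, \qquad \delta=\sigma/d, \qquad \Lambda=\delta\mathbb{Z}^d .
\]
Let $q$ be the number of points of $\Lambda$ within distance $(1+\eps')u$ of the origin.
Then $q\leq(4u/\delta+1)^d=(d/\eps')^{O(d)}$.

\begin{lemma}[Rounding]\label{lem:round}
For every $1$-embedding $f^*:X\to\mathbb{R}^d$, some $(1+\eps')$-embedding $f:X\to\Lambda$ satisfies all the constraints that $f^*$ satisfies.
\end{lemma}

\begin{proof}
Round every coordinate down to a multiple of $\delta$.
Each distance changes by at most $\delta\sqrt{d}\leq\sigma$, and
\begin{equation}\label{eq:slack}
u+\sigma\leq(1+\eps')u, \qquad \ell-\sigma\geq(1-\eps'/2)\ell\geq\ell/(1+\eps'). \qedhere
\end{equation}
\end{proof}

\section{Learning Euclidean metric spaces with perfect information}\label{sec:perfect}

In this section $f:X\to\Lambda$ is a map that satisfies every constraint.
It exists by Lemma \ref{lem:round}, and is used only in the analysis.
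Let $t=\eps(n-1)/2$.

\subsection{Extracting a cluster}

\begin{lemma}[Extracting a cluster]\label{lem:cluster}
Given a non-empty $R\subseteq X$, one can compute in time $n^{O(1)}q^{O(q/\eps)}$ a non-empty $C\subseteq R$ and a map $g:C\to\Lambda$ such that, for each $x\in C$, at most $t$ objects $y$ are of one of the following kinds:
\begin{description}
\item{(1)} $y\in C$, and $g$ violates $\{x,y\}$;
\item{(2)} $y\in R\setminus C$, and $\{x,y\}\in{\cal S}$.
\end{description}
\end{lemma}

\begin{proof}
Each $y\in R$ has a list $L(y)\subseteq\Lambda$, which is \emph{short} if $|L(y)|\leq q$.
To \emph{pin} $x$ at $a\in L(x)$ is to replace $L(x)$ by $\{a\}$, and to delete from every other list $L(y)$ each $b$ such that placing $x$ at $a$ and $y$ at $b$ violates $\{x,y\}$.
Afterwards, every object similar to $x$ has a short list.
The pin \emph{hits} $y$ if it changes $L(y)$ and leaves it short.

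Start with all lists equal to $\Lambda$, pin an arbitrary $v\in R$ at the origin, and run the following depth-first search.
At each node, let $C$ be the set of objects whose lists are short; thus $v\in C$.
\begin{itemize}
\item
If every $x\in C$ has a position $g(x)\in L(x)$ at which pinning it would hit at most $t$ objects, output $(C,g)$ and halt.
These pins are only tested, all against the current lists.
\item
Otherwise, choose an $x\in C$ that has no such position.
For each $a\in L(x)$, create a child by pinning $x$ at $a$.
\end{itemize}

\emph{Any output is correct.}
Consider pinning $x\in C$ at $g(x)$.
If $y$ is of kind (1), this deletes $g(y)$ from the short list $L(y)$.
If $y$ is of kind (2), this makes $L(y)$ short, which it was not.
In both cases $y$ is hit, so there are at most $t$ such $y$.

\emph{The search tree is small.}
Along a path from the root, an object is hit at most $q+1$ times: the first hit leaves at most $q$ positions in its list, and every later hit deletes at least one.
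Each step down the tree hits more than $t$ objects.
So the depth is at most $(q+1)n/t\leq 4(q+1)/\eps$.
A node has at most $q$ children, and hence there are $q^{O(q/\eps)}$ nodes.

\emph{There is an output.}
Translate $f$ so that $f(v)=0$.
At the root, $f(y)\in L(y)$ for all $y\in R$.
A node with this property either gives an output, or has a child with the same property, namely the one that pins the chosen $x$ at $f(x)$.
The tree is finite, so some node gives an output.

\emph{Each node takes time polynomial in $n$ and $q$.}
We store only the pins.
If $y$ is pinned or is similar to a pinned object, we compute $L(y)$ by checking at most $q$ candidates against the pins.
Any other list is $\Lambda$ minus finitely many balls, so it is not short and is never needed explicitly.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Starting from $R=X$, apply Lemma \ref{lem:cluster} and remove $C$ from $R$, until $R$ is empty.
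This partitions $X$ into at most $n$ embedded clusters.
Translate their images along the first axis so that any two are at distance at least $\ell$.

A violated constraint either lies inside a cluster, or is a similar pair joining two clusters.
Charge it to an endpoint $x$ that was removed no later than the other endpoint $y$.
When $x$ was removed, $y$ was of kind (1) or (2) for $x$.
So each object is charged at most $t$ times, and at most $nt=\eps\binom{n}{2}$ constraints are violated.
The running time is $n^{O(1)}q^{O(q/\eps)}=n^{O(1)}2^{\eps^{-1}(d/\eps')^{O(d)}}$.
\end{proof}

\section{Learning Euclidean and tree metric spaces with imperfect information}\label{sec:imperfect}

This section is independent of Section \ref{sec:perfect}.
Let $k=\lceil 1/\eps\rceil$ and $[k]=\{1,\ldots,k\}$.

\subsection{A single host of bounded cardinality}

\begin{lemma}[Finite hosts]\label{lem:host}
There are an explicit set $N\subset\mathbb{R}^d$ with $(d/(\eps\eps'))^{O(d)}$ points, and an explicit tree $T$ with $k^{O(1/(\eps\eps'))}$ vertices, such that the following holds.
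If $\gamma$ has a $1$-embedding with accuracy $r^*$ into $\mathbb{R}^d$ (respectively, into some tree), then it has a $(1+\eps')$-embedding with accuracy at least $r^*-\eps$ into $N$ (respectively, into $T$).
\end{lemma}

\begin{proof}
In each case we round the given embedding to a map $f$ of accuracy at least $r^*$.
We then compose $f$ with a random map into the host, under which each constraint satisfied by $f$ is lost with probability at most $\eps$.
The lemma follows by taking expectations.

\emph{Euclidean space.}
Take $f:X\to\Lambda$ from Lemma \ref{lem:round}.
Let $\Delta$ be the least multiple of $\delta$ that is at least $2d\max\{u,\ell\}/\eps$, and let $K=\Lambda\cap[0,\Delta)^d$ and $N=\Lambda\cap[0,2k\Delta)^d$.
Tile $\Lambda$ by the cubes $K+z$, $z\in\Delta\mathbb{Z}^d$, and shift the tiling by a uniformly random element of $K$.
For each cube independently, choose a uniform color $j\in[k]$, and translate the cube onto $K+(2(j-1)\Delta,0,\ldots,0)\subseteq N$.

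Distances inside a cube are preserved.
A similar pair satisfied by $f$ is at distance at most $2u$, so the tiling separates it with probability at most $2ud/\Delta\leq\eps$.
A dissimilar pair in different cubes ends at distance at least $\Delta\geq\ell$ unless the two colors agree, which has probability $1/k\leq\eps$.

\emph{Trees.}
Root the given tree, and let $h(v)$ be the distance from the root to $v$.
Adjust the edge lengths so that every $h(v)$ is rounded down to a multiple of $\tau=\sigma/2$.
The distance between $v$ and $w$ is $h(v)+h(w)-2h(p)$, where $p$ is their nearest common ancestor, so it changes by at most $\sigma$.
By \eqref{eq:slack}, the resulting map $f$ has accuracy at least $r^*$.
After contracting and subdividing, every edge has length $\tau$.

Let $m=\lceil 2u/(\eps\tau)\rceil$.
The vertices of $T$ are the words over $[k]$ of length at most $m$, and the parent of a word is obtained by deleting its last letter.
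The edges at the empty word have length $\ell$, and the others have length $\tau$.
In the rounded tree, choose a uniform residue modulo $m$, and delete the edge above each vertex whose level $h(v)/\tau$ has that residue.
Every component then has at most $m$ levels.
Color the vertices independently and uniformly from $[k]$.
Map $v$ to the word of colors on the path from the top of its component to $v$, both ends included.

Distances inside a component do not increase.
A similar pair satisfied by $f$ is joined by at most $2u/\tau$ edges, so it is separated with probability at most $2u/(\tau m)\leq\eps$.
Now consider a dissimilar pair.
Inside a component, its distance is preserved if one endpoint is an ancestor of the other, and also if the two paths down from the nearest common ancestor continue with different colors.
Across components, its distance becomes at least $2\ell$ if the two tops have different colors.
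Either way it is lost with probability at most $1/k\leq\eps$.
\end{proof}

\subsection{The algorithm}

We use Hoeffding's inequality \cite{Hoe}: the average of $s$ independent $[0,1]$-valued variables differs from its expectation by more than $\eps$ with probability at most $2e^{-2\eps^2s}$.

\begin{lemma}[Embedding into a finite host, after \cite{GGR}]\label{lem:sampling}
Given a metric space $M$ with $Q\geq 2$ points, a randomized algorithm finds, with high probability, a map $X\to M$ whose accuracy is within $32\eps$ of the best possible, in time $n^{O(1)}Q^{O(\eps^{-3}\log(Q/\eps))}$.
\end{lemma}

\begin{proof}
Let $w_{xy}(a,b)$ be $1$ if placing $x$ at $a$ and $y$ at $b$ violates $\{x,y\}$, and $0$ otherwise, with $w_{xx}=0$.
Let $s=\lceil\eps^{-2}\ln(Q/\eps)\rceil$, and split $X$ into blocks $B_1,\ldots,B_k$ of size at most $\lceil n/k\rceil\leq\eps n+1$.
Draw independent uniform objects $y_{ij}\in X$, for $i\in[k]$ and $j\in[s]$.
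For each of the $Q^{ks}$ choices of points $z_{ij}\in M$, form the map that sends each $x\in B_i$ to the first $a\in M$ minimizing $\sum_j w_{xy_{ij}}(a,z_{ij})$.
Return the best of these maps.

Let $g_0$ be an optimal map.
Obtain $g_i$ from $g_{i-1}$ by moving the objects of $B_i$ according to the above rule, with $z_{ij}=g_{i-1}(y_{ij})$.
Then $g_k$ is among the maps tried.
Condition on $g_{i-1}$, which is independent of $y_{i1},\ldots,y_{is}$.
For $x\in B_i$, let $c_x(a)=\sum_{y\in X}w_{xy}(a,g_{i-1}(y))$.
Except with probability $2Qe^{-2\eps^2s}\leq\eps$, the average $\frac1s\sum_j w_{xy_{ij}}(a,z_{ij})$ is within $\eps$ of $c_x(a)/n$ for every $a$.
Hence
\[
\mathbb{E}\bigl[c_x(g_i(x))-c_x(g_{i-1}(x))\bigr]\leq 2\eps n+\eps n .
\]
The sum of these differences over $x\in B_i$ equals the increase in the number of violations from $g_{i-1}$ to $g_i$, up to an error of at most $2$ for each pair inside $B_i$.
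The expected increase is therefore at most $3\eps n|B_i|+|B_i|(|B_i|-1)\leq 4\eps n|B_i|$.

So $g_k$ has at most $4\eps n^2$ more violations than $g_0$ in expectation.
This excess is non-negative, so with probability at least $1/2$ it is at most $8\eps n^2\leq 32\eps\binom{n}{2}$.
Take the best of $O(\log n)$ independent runs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Apply Lemma \ref{lem:sampling} to the host from Lemma \ref{lem:host}, using $\eps/33$ in place of $\eps$ in both.
The accuracy is at least $r^*-\eps$.
The running time follows from $\log Q=O(d\log(d/(\eps\eps')))$ for $N$, and $\log Q=O(\log(1/\eps)/(\eps\eps'))$ for $T$.
\end{proof}

Theorems 1.5 and 1.6 of \cite{IMS} are the tree case with $r^*=1$ and $r^*=1-\zeta$.
For their Theorem 1.4, take $r^*=1-\zeta$ and error parameter $\zeta^{1/2}/2$.
This gives accuracy $1-O(\zeta^{1/2})$ in time $n^{O(1)}2^{(d/(\zeta\eps'))^{O(1)}}$.
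Trying all $n^{ks}$ samples makes this algorithm deterministic while staying within their time bound $n^{O(1)}2^{\eps^{-2}(d\log n/(\zeta\eps'))^{O(d)}}$.

\end{document}
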